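\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Zh}{\widehat{\mathbf{Z}}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Kb}{\overline{K}}
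\newcommand{\ab}{\mathrm{ab}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Pm}[2]{\Pi_{#1}^{\Delta-#2}}
\newcommand{\tow}[1]{\widetilde{\XX}^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Card}{Card}

\title{The optimal $m$-step Grothendieck conjecture for stacky curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H30, 14A20; Secondary: 14G32, 11G05, 20E18}
\keywords{Anabelian geometry; stacky curves; Deligne--Mumford curves; solvable quotients; stack inertia; torsion points}

\begin{document}

\begin{abstract}
For every topological type $(g,r)$, we find the least $m$ such that the non-perfect hyperbolic stacky curves of this type, over finitely generated fields of characteristic zero, are determined by their geometrically $m$-step solvable fundamental groups. It is $4$ for the type $(0,0)$, it is $3$ for the types $(0,1)$, $(1,0)$ and $(1,1)$, and it is $2$ for all other types. This sharpens the $5$-step theorem of Collas, Philip and Yamaguchi for affine stacky curves and extends it to proper ones. We also prove a strong form that loses only one step, and a version for Deligne--Mumford curves with generic inertia. The main new tool is a rigidity property of Kummer classes at torsion points.
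\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper determines how many terms of the derived series of the geometric fundamental group are needed to recover a stacky curve. The earlier approach first removes the stack inertia by passing to a schematic cover, which uses up to three terms. We instead locate the stacky points directly in the metabelian quotient. The resulting bounds are optimal for every topological type.

\subsection{Solvable anabelian geometry of stacky curves}
Let $K$ be a field finitely generated over $\QQ$, and let $\XX$ be a stacky curve over $K$ of signature $(g,r;\{n_1,\dots,n_k\})$. Write $\Pi_\XX$ and $\Delta_\XX$ for its arithmetic and geometric fundamental groups, and $\Pm{\XX}{m}=\Pi_\XX/\Delta_\XX^{(m)}$. We say that the \emph{$m$-step conjecture holds for $\XX$} if, for every stacky curve $\XX'$ over $K$,
\begin{equation}\tag*{$(*)_m$}
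\XX\cong_K\XX'\quad\text{if and only if}\quad\Pm{\XX}{m}\cong_{G_K}\Pm{\XX'}{m}.
\end{equation}
One has to assume that $\XX$ is \emph{non-perfect}, that is $\Delta_\XX^\ab\neq1$, since otherwise $\Pm{\XX}{m}=G_K$ for all $m$.

\subsubsection{}
For schematic hyperbolic curves, results of this kind go back to Nakamura \cite{Nak90} for some four-punctured lines, to Mochizuki \cite[Theorem~18.1]{Moc99} for $m=5$, and to Yamaguchi \cite{Yam24} for $m=4$ and most affine curves. Using a theorem of Castle, Dan-Cohen and Hasson \cite{CDH26} that extends work of Zilber, Yamaguchi \cite{Yam26} recently reached $m=2$ for all schematic curves not of type $(1,1)$, and $m=3$ for that type, where $m=2$ fails by Chen--Deligne \cite{CD}.

For stacky curves, Collas, Philip and Yamaguchi \cite[Theorems~1.2 and~3.24]{CPY26} prove the $5$-step conjecture for affine hyperbolic curves with $(g,r)\neq(0,1)$, and the $6$-step conjecture for all affine hyperbolic curves. They leave the proper case open. Inserting \cite{Yam26} into their method leads in general to three steps for affine curves, four for proper curves of positive genus, and five for the type $(0,0)$.

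Our main result is the following, see Sections~\ref{sub:mstep} and~\ref{sub:optimal}.

\begin{theorem}\label{thm:A}
Put
\[
m(g,r)=\begin{cases}
4&\text{if }(g,r)=(0,0),\\
3&\text{if }(g,r)=(0,1),\ (1,0)\text{ or }(1,1),\\
2&\text{otherwise.}
\end{cases}
\]
\begin{enumerate}
\item The $m(g,r)$-step conjecture holds for every non-perfect hyperbolic stacky curve of type $(g,r)$ over a field finitely generated over $\QQ$.
\item For every $(g,r)$, there are two non-perfect hyperbolic stacky curves of type $(g,r)$ and of the same signature, over a number field $K$, which are not isomorphic over $\Kb$ but whose $(m(g,r)-1)$-step quotients are $G_K$-isomorphic.
\end{enumerate}
\end{theorem}

For the types $(0,1)$ and $(1,1)$, part (i) is essentially the combination of \cite{CPY26} and \cite{Yam26} just described. For every other type it gains at least one further step. When $\Delta_\XX^\ab$ is infinite, we also settle the $2$-step conjecture signature by signature.

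\begin{theorem}\label{thm:B}
Fix a hyperbolic signature with $(g,r)\neq(0,0),(0,1)$. The $2$-step conjecture holds for all stacky curves of this signature, over all fields finitely generated over $\QQ$, if and only if the signature is neither $(1,1;\emptyset)$ nor $(1,0;\{n_1,\dots,n_k\})$ with pairwise coprime periods.
\end{theorem}

We do not determine the least $m$ for each individual signature of type $(0,0)$ or $(0,1)$.

\subsubsection{}
Following \cite{CPY26}, write $\Isom_{G_K}^{n}(\Pm{\XX}{m},\Pm{\XX'}{m})$ for the set of $G_K$-isomorphisms that lift to the $n$-step quotients. In the affine case these are shown there to be geometric for $n=m+4$. We reduce the loss from four steps to one.

\begin{theorem}\label{thm:C}
Let $\XX$ be a non-perfect hyperbolic stacky curve over $K$. Assume that $m\geq4$, or that $\XX$ is affine and $m\geq2$, with $m\geq 3$ for the signature $(0,1;\{2,3\})$. Then for every stacky curve $\XX'$ over $K$, the natural map
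\[
\Isom_K(\XX,\XX')\longrightarrow\Isom^{m+1}_{G_K}(\Pm{\XX}{m},\Pm{\XX'}{m})/\sim_{\Delta_{\XX'}}
\]
is bijective.
\end{theorem}

The loss of one step cannot be removed, see Proposition~\ref{prop:exotic}. As an application, Deligne--Mumford curves whose generic inertia survives in the $m$-step quotient are distinguished by their $(m+1)$-step quotients, see Corollary~\ref{cor:DM}.

\subsection{Stack inertia and torsion points}

\subsubsection{}
The core of the paper is a $2$-step theorem for \emph{rich} curves: those that have infinite $\Delta^\ab$ and an abelian cover of genus at least $2$. The homology of abelian covers contains permutation modules on the fibres over the stacky points. These modules determine the periods and the Kummer classes of the stacky points, even of those whose inertia dies in $\Delta^\ab$. When the generalized Jacobian of the coarse curve has dimension at least $2$, we combine this with Yamaguchi's theorem.

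\subsubsection{}
The difficult case is that of a generalized Jacobian $G$ of dimension one, where the metabelian quotient of the coarse curve is not rigid. One obtains an element $u\in\Hom(G,G')\otimes\Zh$ and has to show that it is a homomorphism. The stack inertia provides a prime $\ell$ and rational functions $f$, $f'$ such that $f(t)/f'(ut)$ is an $\ell$-th power in $K(t)$ for almost all torsion points $t$. In Section~\ref{sec:kummer} we show, at a place above $\ell$, that this forces $u$ to be algebraic.

That statement belongs to Hilbert irreducibility over torsion points, proved for tori by Dvornicich and Zannier \cite{DZ07,Zan10} and conjectured for abelian varieties in \cite{Zan10}. Our proof is independent of these works. Reducing prime-to-$\ell$ torsion points modulo $\ell$ is an idea found in Raynaud \cite{Ray83} and Sinnott \cite{Sin87}. We also use Tamagawa's method of counting points on covers \cite{Tam97}, whose metabelian form appears in a remark of Stix in \cite{BV20} and in \cite{Yam26}, and a local--global argument modelled on Stoll \cite{Sto07}.

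\bigskip
{\footnotesize\noindent\emph{Notations.} The field $K$ is always finitely generated over $\QQ$. For a profinite group $\Delta$, we write $\Delta^{(m)}$ for the closed derived series and $\Delta^m=\Delta/\Delta^{(m)}$. The pro-cover of $\XX_{\Kb}$ with group $\Delta_\XX^m$ is $\tow{m}$, and $H_1(\XX)=\Delta_\XX^\ab$. Covers of stacky curves are connected and \'etale. The full Tate module of a semi-abelian variety $G$ is $TG$. Objects attached to $\XX'$ carry a prime.\par}

\section{Group theoretic properties of solvable towers}\label{sec:group}
We bound the level of the derived tower at which a rich cover appears; this is the origin of the numbers $m(g,r)$. We then record some invariants of solvable quotients, and two lemmas on extensions that serve for the counterexamples.

\subsection{Rich covers}

\subsubsection{}
A \emph{stacky curve} $\XX$ is a smooth, separated, geometrically connected Deligne--Mumford stack of finite type and dimension one that has a dense open subscheme. Let $U$ be its coarse space and $C$ the smooth compactification of $U$. The \emph{genus} of $\XX$ is that of $C$. Each $x\in C(\Kb)$ has a period $n_x$, and we set $n_x=0$ at the cusps. The \emph{marked points} are those with $n_x\neq1$. Being a root stack over $U$, the curve $\XX$ is determined by $C$ and the periods \cite{GS17}. It is hyperbolic if $\chi(\XX)=2-2g-r-\sum_{i=1}^k(1-1/n_i)$ is negative.

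The standard presentation of $\Delta_\XX$ gives a Galois-equivariant exact sequence
\begin{equation}\label{eq:H1}
\Zh(1)\xrightarrow{\ \mathrm{diag}\ }\bigoplus_{x\text{ marked}}(\Zh/n_x)(1)\longrightarrow H_1(\XX)\longrightarrow T\Jac(C)\longrightarrow0 .
\end{equation}
It has the following consequences.
\begin{enumerate}[(A)]
\item The group $H_1(\XX)$ is infinite if and only if $(g,r)\neq(0,0),(0,1)$.
\item If $x$ is a stacky point and $n_x\mid n_y$ for another marked point $y$, then the inertia at $x$ has order $n_x$ in $H_1(\XX)$. In particular $\tow1$ is a scheme if $\XX$ is affine.
\item The map $H_1(\XX)\to T\Jac(C)$ is injective if and only if the periods of the marked points are pairwise coprime.
\end{enumerate}

\begin{definition}
A stacky curve $\XX$ is \emph{rich} if $H_1(\XX)$ is infinite and some finite abelian cover of $\XX_{\Kb}$ has genus at least $2$.
\end{definition}

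A finite cover of a rich curve is clearly rich.

\begin{lemma}\label{lem:rich}
A hyperbolic stacky curve with $(g,r)\neq(0,0),(0,1)$ is rich, unless its signature is $(1,1;\emptyset)$ or $(1,0;\{n_1,\dots,n_k\})$ with pairwise coprime periods. In these two cases it has a rich abelian cover.
\end{lemma}

\begin{proof}
This is clear for $g\geq2$. For $g=0$, choose a coordinate $z$ for which $0$ and $\infty$ are cusps and $1$ is marked, and a prime $\ell$ dividing the period at $1$. The abelian cover $v^N=z$, $w^\ell=1-z$ has genus at least $2$ for large $N$. For $g=1$, a cover has genus at least $2$ exactly when it is ramified over $C$, so (C) gives the first assertion. In the two remaining cases, the pullback under multiplication by $2$ has four marked points of equal period, and so is rich.
\end{proof}

\subsubsection{}
Apart from some curves without moduli, a rich cover appears after $m(g,r)-2$ steps.

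\begin{proposition}\label{prop:depth}
Let $\XX$ be non-perfect and hyperbolic. If $\tow{m(g,r)-2}$ has no rich finite subcover, then one of the following holds.
\begin{enumerate}[(a)]
\item The signature of $\XX$ is $(0,1;\{2,3\})$ and that of $\tow1$ is $(1,1;\emptyset)$.
\item The signature of $\XX$ is $(0,0;\{n_1,n_2,n_3\})$ with three distinct periods, and $\Delta_\XX^2$ is finite and non-abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rich}, the type is $(0,1)$ or $(0,0)$, so that $\YY=\tow1$ is a finite cover.

In type $(0,1)$, the curve $\YY$ is a hyperbolic affine scheme that is not rich, hence of type $(1,1)$. Therefore
\[
1=-\chi(\YY)=n_1\cdots n_k\Bigl(k-1-\sum 1/n_i\Bigr).
\]
The right-hand side is at least $4$ for $k\geq3$. Thus $k=2$ and $(n_1-1)(n_2-1)=2$, which is (a).

In type $(0,0)$, Lemma~\ref{lem:rich} shows that $\YY$ has genus $0$. So $\cZ=\tow2$ is a finite cover, of genus at most $1$. The non-trivial group $\Delta^1_\XX$ fixes at most two points of $\YY$, while $\YY$ has at least three stacky points. Hence $\YY$ has a repeated period, $H_1(\YY)\neq0$ by (B), and $\Delta^2_\XX$ is non-abelian.

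Every stacky point of $\XX$ is a branch point of the coarse map of $\cZ\to\XX$. Indeed, if it is not one for $\YY\to\XX$, then it has at least two preimages of the same period in $\YY$, and (B) applies. By Riemann--Hurwitz, $k\leq4$, and $k=4$ forces all ramification indices to be $2$. In that case the four periods are even, and $\XX$ has a double cover of genus $1$, which is impossible since $\YY$ has genus $0$. Thus $k=3$.

If the periods were $a,a,b$, then $\XX$ would have a cyclic cover of degree $a$ whose stacky points are $a$ points of period $b$. By (B), its maximal abelian cover would be a proper hyperbolic scheme dominated by $\cZ$. This contradicts the bound on the genus of $\cZ$.
\end{proof}

\subsection{Invariants of solvable quotients}\label{sub:transport}
Let $\theta\colon\Pm{\XX}{(m+1)}\to\Pm{\XX'}{(m+1)}$ be a $G_K$-isomorphism. It matches each finite subcover $\YY$ of $\tow{j}$, $j\leq m$, with a cover $\YY'$ of $\XX'_{\Kb}$. Since $\Delta_\YY^{(m+1-j)}\supset\Delta_\XX^{(m+1)}$, it induces an isomorphism between the $(m+1-j)$-step quotients of models of $\YY$ and $\YY'$ over a finite extension of $K$.

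In particular $\theta$ induces an isomorphism $H_1(\YY)\cong H_1(\YY')$ compatible with conjugation. In \eqref{eq:H1}, the Tate module is torsion-free of Frobenius weight $-1$, and the inertia part has weight $-2$ modulo torsion. Hence $\theta$ also identifies the Tate modules of the Jacobians.

\begin{lemma}\label{lem:branch}
Let $\cZ$ be a finite Galois subcover of $\tow m$. The coarse maps of $\cZ\to\XX_{\Kb}$ and $\cZ'\to\XX'_{\Kb}$ have, after compactification, the same list of ramification indices at their branch points.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Galois group and $\Gamma_x$ an inertia group at the branch point $x$. By the Lefschetz formula, the character of $\Gamma$ on the rational Tate module of the Jacobian is
\[
2\cdot\mathbf 1+(2g-2)\operatorname{Ind}_1^\Gamma\mathbf 1+\sum_x\bigl(\operatorname{Ind}_1^\Gamma\mathbf 1-\operatorname{Ind}_{\Gamma_x}^\Gamma\mathbf 1\bigr).
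\]
It is preserved by $\theta$. The characters $\operatorname{Ind}_H^\Gamma\mathbf 1$, for $H$ cyclic and taken up to conjugacy, are linearly independent. So this character determines the non-trivial $\Gamma_x$ up to conjugacy, with multiplicities.
\end{proof}

\subsection{Comparison of extensions}

\begin{lemma}\label{lem:split}
Consider an extension of a profinite group $Q$ by a profinite abelian group $M$. Let $N$ be a closed normal subgroup of $Q$ with $H^0(N,M)=H^1(N,M)=0$. If the extension splits over $N$, then it splits.
\end{lemma}

\begin{proof}
All splittings over $N$ are conjugate under $M$, so the normalizer of one of them surjects onto $Q$. It meets $M$ in $M^N=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\XX\to\XX_0\leftarrow\XX'$ be morphisms of stacky curves that are isomorphisms on coarse spaces. Assume that $\Delta_\XX^m$ and $\Delta^m_{\XX'}$ are isomorphic over $\Delta^m_{\XX_0}$, and that their maps to $\Delta^m_{\XX_0}$ have finite kernels. Then $\Pm{\XX}{m}\cong_{G_K}\Pm{\XX'}{m}$ after a finite extension of $K$.
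\end{lemma}

\begin{proof}
After enlarging $K$, a common unmarked rational base point writes the three arithmetic groups as compatible semi-direct products. As $\Delta_\XX^m$ is finitely generated, there are only finitely many isomorphisms $\Delta_\XX^m\to\Delta_{\XX'}^m$ over $\Delta_{\XX_0}^m$. The group $G_K$ permutes them continuously, so an open subgroup fixes them.
\end{proof}

\section{Kummer properties of torsion points}\label{sec:kummer}
This section does not involve stacks. Its goal is the following algebraicity criterion, which we prove by studying $\ell$-th roots of functions in residue characteristic $\ell$.

\begin{proposition}\label{prop:kummer}
Let $G$ and $G'$ be both equal to $\Gm$, or both elliptic curves over $K$ with all homomorphisms $G\to G'$ defined over $K$. Let $u\in\Hom(G,G')\otimes\Zh$ be bijective on torsion points, and let $\ell$ be a prime. Let $f\in K(G)^\times$ and $f'\in K(G')^\times$ be such that $\dv f$ and $\dv f'$, taken modulo $\ell$, are non-zero and supported on torsion points. If
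\[
f(t)/f'(ut)\in K(t)^{\times\ell}
\]
for all but finitely many torsion points $t\in G(\Kb)$, then $u\in\Hom(G,G')$.
\end{proposition}

\subsection{Negligible functions}

\subsubsection{}
Let $F$ be a complete discretely valued field of characteristic zero, with ring of integers $\cO$, uniformizer $\pi$ and residue field $\kk=\overline{\FF}_\ell$. Write $\overline{\cO}$ for the ring of integers of $\overline F$. Let $A$ be a product of copies of $\Gm$ and of semistable elliptic curves over $F$, and let $\cA$ be its semi-abelian model with connected fibres. The group $\cA(\overline\cO)$ and the kernel of its reduction map are divisible.

The generic point of $\cA_\kk$ defines a discrete valuation of $F(A)$, the \emph{Gauss valuation}. If $h$ is a unit for it, we write $\bar h\in\kk(\cA_\kk)$ for its reduction.

\begin{definition}
A function $h\in\overline F(A)^\times$ is \emph{negligible} if, for some $n\geq1$ and after a finite extension of $F$, the function $[n]^*h$ is an $\ell$-th power in the strict henselization of $F(A)$ at the Gauss valuation.
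\end{definition}

\begin{lemma}\label{lem:negl}\mbox{}
\begin{enumerate}
\item Negligible functions form a group. It is stable under translation by $\cA(\overline\cO)$ and contains every function whose divisor on $A_{\overline F}$ is divisible by $\ell$. For an isogeny $\iota$, a function $h$ is negligible if and only if $\iota^*h$ is.
\item If $h$ is negligible and is a Gauss unit, then $\dv\bar h$ is divisible by $\ell$.
\item Let $\Gamma\subset\cA(\cO)$ be a set of torsion points of order prime to $\ell$ whose reduction is Zariski dense in $\cA_\kk$. If $h\in F(A)^\times$ takes values in $F^{\times\ell}$ on $\Gamma$, then $h$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Isogenies and translations by $\cA(\overline\cO)$ respect the Gauss valuations. Such translations lift through $[n]$, and every isogeny divides some $[n]$. If $\ell\mid\dv h$, then $h^{1/\ell}$ defines an \'etale cover of $A_{\overline F}$, which is split by $[\ell]$. The assertions follow.

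\medskip
(ii) Enlarge $F$ so that $\mu_\ell$ and $A[n]$ are rational. The isogeny $[n]$ defines a Galois extension $L_n$ of $L=F(A)$ with group $A[n]$. Its inertia group $I$ at the Gauss valuation consists of the points of $\cA(\cO)[n]$ that reduce to zero, and $\operatorname{Gal}(L_n^{\rm sh}/L^{\rm sh})=I$. By assumption $h$ is an $\ell$-th power in $L_n^{\rm sh}$, so it defines a character $I\to\mu_\ell$.

As the $n$-torsion of a divisible group, $I$ is a direct summand of $A[n]$, and the character extends to $A[n]$. Kummer theory gives $h_0\in L^\times\cap L_n^{\times\ell}$ such that $h/h_0$ is an $\ell$-th power in $L^{\rm sh}$. After dividing by a power of $\pi^\ell$, we may assume that $h_0$ is a Gauss unit. Since $[n]$ is \'etale on $A$, the divisor of $h_0$ on the regular scheme $\cA$ is $\ell$ times a horizontal divisor. Hence $\ell\mid\dv\bar h_0$. Finally, $\bar h/\bar h_0$ is an $\ell$-th power in a separable extension of $\kk(\cA_\kk)$. The characteristic being $\ell$, it is an $\ell$-th power in $\kk(\cA_\kk)$.

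\medskip
(iii) Since $\kk$ is countable, there is a sequence $(t_i)$ in $\Gamma$ whose reductions eventually leave every proper closed subset of $\cA_\kk$. For large $i$, the valuation of $h(t_i)$ is the Gauss valuation of $h$. The latter is thus divisible by $\ell$, and we may assume that it is zero.

Let $\mathcal R$ be the Gauss valuation ring, and let $\mathcal R_\infty$ be the direct limit of copies $\mathcal R_0\to\mathcal R_1\to\cdots$ of $\mathcal R$ under $[\ell]^*$. It is a discrete valuation ring with uniformizer $\pi$. Its residue field is \emph{perfect}, because $[\ell]$ factors through the Frobenius of $\cA_\kk$.

Let $t_{i,n}$ be the unique multiple of $t_i$ with $\ell^nt_{i,n}=t_i$. Each element of $\mathcal R_n$ is regular along $t_{i,n}$ for large $i$. Evaluation therefore defines an $\cO$-algebra map from $\mathcal R_\infty$ to a non-principal ultrapower of $\cO$, and hence to the $\pi$-adic completion $\cO^\sharp$ of this ultrapower. The ring $\cO^\sharp$ is a complete discrete valuation ring with uniformizer $\pi$, and $h\in\mathcal R_0$ has an $\ell$-th root in it.

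This root generates a finite extension of the fraction field of $\widehat{\mathcal R}_\infty$ with ramification index one. As the residue field is perfect, the extension is unramified. So $h$ is an $\ell$-th power in the completion of $\mathcal R_\infty^{\rm sh}$, hence in $\mathcal R_\infty^{\rm sh}$ by Hensel's lemma, hence in some $\mathcal R_n^{\rm sh}$.
\end{proof}

\subsubsection{}
Zeros and poles of a function may cancel in the reduction. The next lemma deals with this by means of translations and an isogeny.

\begin{lemma}\label{lem:translate}
Let $A=G\times B$ be as above, with $\dim G=1$ and $B$ possibly trivial. Let $h\in\overline F(G)^\times$ be such that $D=\dv h\bmod\ell$ is supported on torsion points. Assume that for every torsion point $a$ of $G$ there is $b_a\in\overline F(B)^\times$ such that $h(a+x)\,b_a(y)$ is negligible. Then $D=0$.
\end{lemma}

\begin{proof}
Suppose $D\neq0$, and let $\mathfrak a$ be the ideal generated by $D$ in the group ring $\FF_\ell[G_{\rm tor}]$. By Lemma~\ref{lem:negl}~(i), every function on $G$ whose divisor modulo $\ell$ lies in $\mathfrak a$ becomes negligible after multiplication by a function on $B$.

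Let $H$ be a finite subgroup containing the support of $D$, let $H_\ell$ be its $\ell$-part, and let $\iota\colon G\to G_1=G/H_\ell$ be the quotient. The $\ell$-group $H_\ell$ has a non-zero invariant in $D\cdot\FF_\ell[H]$. It has the form $\iota^*D_1$, with $D_1$ supported on prime-to-$\ell$ torsion points. Choose $a_1,a_2\in G_1$ of distinct prime orders not dividing $\ell\Card(H)$, and form in the group ring
\[
D_2=\bigl((a_1)-(0)\bigr)\bigl((a_2)-(0)\bigr)D_1 .
\]
The four translates of $D_1$ have disjoint supports, so $D_2\neq0$. After a translation we may assume that $0$ lies in its support. Lifting $D_1$ to an integral divisor with the same support lifts $D_2$ to a divisor of degree zero and sum zero. This is the divisor of a function $h_2$; it is supported on prime-to-$\ell$ torsion points, and $\ell\nmid\operatorname{ord}_0h_2$.

Since $\iota^*D_2\in\mathfrak a$, some function $h_2(x)b(y)$ is negligible on $G_1\times B$. Scale $h_2$ and $b$ to be Gauss units. No non-zero torsion point of order prime to $\ell$ reduces to zero, so the reduction of $h_2(x)b(y)$ has order $\operatorname{ord}_0h_2$ along the divisor $x=0$. This contradicts Lemma~\ref{lem:negl}~(ii).
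\end{proof}

\subsection{Algebraicity}

\begin{proof}[Proof of Proposition~\ref{prop:kummer}]
Embed $K$ in a field $F$ as above over which $G$ and $G'$ have semi-abelian models $\cG$ and $\cG'$. Let $\Lambda$ be the prime-to-$\ell$ torsion subgroup of $\cG(\cO)$. It reduces isomorphically onto that of $\cG(\kk)$. On each torsion point, $u$ acts as some element of $\Hom(G,G')$, so $u\Lambda\subset\cG'(\cO)$. Put $\Gamma=\{(t,ut)\mid t\in\Lambda\}$.

\medskip
We first treat the components $u_p$ with $p\neq\ell$. For each torsion point $a$, the function $f(a+x)/f'(ua+y)$ takes values in $F(a)^{\times\ell}$ at almost all points of $\Gamma$. If the reduction of $\Gamma$ were Zariski dense, these functions would be negligible by Lemma~\ref{lem:negl}~(iii), contradicting Lemma~\ref{lem:translate}.

The closure of the reduction of $\Gamma$ is thus a one-dimensional subgroup of $\cG_\kk\times\cG'_\kk$ that dominates $\cG_\kk$. It is contained in the locus $Ny=wx$, for some $N\geq1$ and $w\in\Hom(\cG_\kk,\cG'_\kk)$. For $p\neq\ell$, the maps
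\[
\Hom(G,G')\otimes\ZZ_p\longrightarrow\Hom(\cG_\kk,\cG'_\kk)\otimes\ZZ_p\longrightarrow\Hom(T_p\cG_\kk,T_p\cG'_\kk)
\]
are injective, so $w=Nu_p$. The rational vector $w$ lies in the $\QQ_p$-span of $\Hom(G,G')$, hence in its $\QQ$-span. Replacing $N$ by a multiple, we obtain an isogeny $w\colon G\to G'$ with $Nu_p=w$ for all $p\neq\ell$.

\medskip
We now treat $u_\ell$. For each torsion point $a$, the function
\[
f_a(x)=f(a+Nx)/f'(ua+wx)
\]
takes values in $F(a)^{\times\ell}$ at almost all points of $\Lambda$, and so is negligible. Let $c\in\cG(\overline\cO)[\ell^\infty]$, and put $e=(Nu-w)c$ and $h(y)=f'(y+e)/f'(y)$. Then
\[
f_a(x+c)/f_{a+Nc}(x)=h(ua+wc+wx)
\]
is negligible. As $a$ is arbitrary and $w$ is an isogeny, all torsion translates of $h$ are negligible. By Lemma~\ref{lem:translate}, the divisor $\dv f'\bmod\ell$ is invariant under translation by $e$. The points $e$ thus form a divisible group that stabilizes a non-empty finite set. Hence $Nu_\ell-w$ kills $\cG(\overline\cO)[\ell^\infty]$.

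If $G=\Gm$ or $G$ has good reduction, this group is $G[\ell^\infty]$, and $Nu_\ell=w$. Otherwise $G$ is a Tate curve and has no complex multiplication. Then $Nu_\ell-w$ is a $\ZZ_\ell$-multiple of an isogeny and kills $\mu_{\ell^\infty}$, so it is again zero. Therefore $Nu=w$. It follows that $w$ is divisible by $N$ in $\Hom(G,G')$, and $u=w/N$.
\end{proof}

\section{Anabelian properties of stacky curves}\label{sec:anab}
We first extract from the $2$-step quotient the points over finite fields and the marked points, and we deduce the $2$-step theorem for rich curves. Descent along the covers of Section~\ref{sec:group} then gives the positive results. We end with the counterexamples and with the case of generic inertia.

\subsection{Points in the metabelian quotient}\label{sub:points}
In this subsection and the next, $H_1(\XX)$ is infinite and $\theta\colon\Pm{\XX}{2}\to\Pm{\XX'}{2}$ is a $G_K$-isomorphism. We replace $K$ by finite extensions when convenient. In particular, all marked points are rational.

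\subsubsection{}\label{subsub:V}
Put $V=U$ if $r\geq2$ and $V=C$ if $r\leq1$, and let $S$ be the set of marked points that lie in $V$. The choice of a rational origin embeds $V$ as a closed subvariety of its generalized Jacobian $G$. The module $T=TG$ is the quotient of $H_1(\XX)$ by its torsion subgroup, which is generated by the inertia at $S$. We write $Q=\Pm{V}{1}=T\rtimes G_K$. Let $\widetilde V$ and $V_N$ be the covers of $V_{\Kb}$ with groups $T$ and $T/NT$, and let $\XX_N=\XX\times_VV_N$.

By the weights in \eqref{eq:H1}, the curves $V$ and $V'$ have the same type. Let $\cZ$ be a finite abelian cover of $\XX_{\Kb}$, and $Z$ the normalization of $V$ in its function field. Then $H_1(Z)$ is the quotient of $H_1(\cZ)$ by its torsion if $r\geq2$, and is the Tate module of the Jacobian if $r\leq1$. By Section~\ref{sub:transport}, $\theta$ induces an isomorphism
\begin{equation}\label{eq:HZ}
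H_1(Z)\cong H_1(Z')
\end{equation}
compatible with conjugation. Taking $Z=V_N$ for all $N$, we see that $\theta$ induces $\Pm{V}{2}\cong\Pm{V'}{2}$, and in particular $Q\cong Q'$ and $u\colon T\cong T'$.

Conjugacy classes of sections of $Q\to G_K$ form the group $H^1(K,T)$. On it, $\theta$ induces a bijection
\[
\theta_*\colon H^1(K,T)\longrightarrow H^1(K,T'),\qquad z\longmapsto uz+c,
\]
for a class $c$ that depends on the origins. By the Mordell--Weil theorem and the fact that $K^\times$ is the product of a finite group and a free group, the Kummer map embeds $G(K)$ in $H^1(K,T)$. A point $x\in V(K)$ is thereby identified with the class of its section $s_x$.

A class $z\in H^1(K,T)$ has a well-defined value $z(\sigma)\in T/(\sigma-1)T$ at each $\sigma\in G_K$. The vanishing of this value modulo $N$ is an open and closed condition on $\sigma$. So the set where $z$ vanishes is closed.

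\subsubsection{}
Choose a smooth $\ZZ$-algebra $B$ with fraction field $K$ in which the non-zero periods are invertible, over which $C$ and $C'$ have good reduction, and over which the marked points give disjoint sections. We localize $B$ further whenever finitely many new points or integers are introduced.

Let $s$ be a closed point of $\operatorname{Spec}B$, with residue field $\FF_q$ of characteristic $p$. Lifting \'etale coordinates to algebraically independent elements gives an embedding $B\hookrightarrow W(\FF_q)$ above $s$. Let $K_s$ be the fraction field of $W(\FF_q)$, and extend the embedding to $\Kb\hookrightarrow\overline{K_s}$. By a \emph{Frobenius element} we mean the image $\sigma\in G_K$ of a lift to $G_{K_s}$ of the $q$-Frobenius, for any such choices. By Chebotarev's theorem \cite{Ser65}, these elements are dense in $G_K$, however $B$ is localized.

Let $T_s$ be the Tate module of $G_s(\overline\FF_q)$. By Tate's theorem on $p$-divisible groups \cite{Tat67}, it is the maximal torsion-free quotient of $T$ on which the inertia group of $K_s$ acts trivially. So $u$ induces $T_s\cong T'_s$. Lang's theorem identifies $T_s/(\sigma-1)T_s$ with $G_s(\FF_q)$. Evaluation at $\sigma$ thus gives a homomorphism
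\[
\red\colon H^1(K,T)\longrightarrow G_s(\FF_q),
\]
which is the usual reduction on integral points. If $\red z=0$ for all Frobenius elements, then $z$ vanishes at every $\sigma\in G_K$: modulo $N$, this follows from the density of the Frobenius elements with $p\nmid N$.

\begin{lemma}\label{lem:frob}
Let $x\in V(K)\setminus S$.
\begin{enumerate}
\item For every Frobenius element, $\red(\theta_*x)\in V'_s(\FF_q)$.
\item If $\theta_*x$ is a point $y\in V'(K)\setminus S'$, then for every $\sigma\in G_K$ the elements $\theta(s_x(\sigma))$ and $s_y(\sigma)$ of $\Pm{\XX'}{1}$ are conjugate under $H_1(\XX')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a Frobenius element. Replace the $p$-part of $H_1(\XX)$ by that of $T_s$, and let $A$ be the group of $\sigma$-coinvariants of the result. It is finite and maps onto $G_s(\FF_q)$, and $\theta$ identifies it with $A'$. Let $Z\to V_{\overline{K_s}}$ be the corresponding $A$-cover, possibly branched along $S$. It has good reduction. For its prime-to-$p$ part this is tame specialization \cite[Exp.~XIII]{SGA1}, and its $p$-part comes from an \'etale isogeny onto the smooth model of $\Jac(C)$.

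A lift $\gamma\in\Pm{\XX}{1}$ of $\sigma$ acts semi-linearly on the special fibre of $Z$, commutes with $A$, and defines an $\FF_q$-form $Z_\gamma$ of this fibre. For a prime $\ell\neq p$, the trace formula and Poincar\'e duality give
\[
\Card Z_\gamma(\FF_q)=q+\varepsilon-q\operatorname{Tr}\bigl(\gamma^{-1}\mid H_1(Z)\otimes_{\Zh}\QQ_\ell\bigr),
\]
where $\varepsilon=1$ if $V$ is proper and $\varepsilon=0$ otherwise. By \eqref{eq:HZ}, the curves $Z_\gamma$ and $Z'_{\theta(\gamma)}$ have the same number of rational points.

For $\gamma=s_x(\sigma)$ this number is positive. So $\theta(\gamma)$ fixes a point above some $y_0\in V'_s(\FF_q)$. In the unbranched subcover with group $G'_s(\FF_q)$, this says that $\red(\theta_*x)=y_0$, which proves (i).

In case (ii), $y_0$ is the reduction of $y$, so the cover is unbranched at $y_0$. Both $\theta(\gamma)$ and $s_y(\sigma)$ then fix the whole fibre over $y_0$, and their ratio is trivial in $A'$. Hence they are conjugate modulo $N H_1(\XX')$ whenever $p\nmid N$. By density this holds for all $\sigma$ and $N$, and (ii) follows by compactness.
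\end{proof}

\begin{lemma}\label{lem:locglob}
Let $A$ be an abelian variety or a split torus over $K$, and let $z_1,\dots,z_n$ be non-zero elements of $H^1(K,TA)$. There is $\sigma\in G_K$ at which no $z_j$ vanishes.
\end{lemma}

\begin{proof}
The torsion subgroup of $H^1(K,T_\ell A)$ is $A(K)[\ell^\infty]$, and $A(K)_{\rm tor}$ is finite. So if all components of $z_j$ are torsion, then $z_j$ is a non-zero torsion point. It does not vanish at the Frobenius elements whose characteristic is prime to its order, hence it is non-vanishing on a dense open set. We may discard these $z_j$.

For each remaining $j$, choose a prime $\ell_j$ at which $z_j$ is not torsion, and let $H$ be the kernel of the action of $G_K$ on $\prod_jT_{\ell_j}A$. For every $\ell$, the image of $G_K$ in $\operatorname{Aut}(T_\ell A)$ contains an open subgroup of the homotheties. This is clear for tori; for abelian varieties it is Bogomolov's theorem \cite{Bog80}, extended to $K$ by specialization. As $\operatorname{Aut}(T_\ell A)$ is virtually pro-$\ell$, the group $G_K/H$ contains an element that is a homothety $\lambda\neq1$ at $\ell_j$ and the identity at the other primes. This element is central, so $\lambda-1$ kills $H^1(G_K/H,T_{\ell_j}A)$.

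Therefore $z_j$ restricts to a non-zero homomorphism $H\to T_{\ell_j}A$. The kernels of these homomorphisms are closed of infinite index, so they do not cover $H$. Any $\sigma\in H$ outside them is as required.
\end{proof}

\subsubsection{}
For a prime power $e$, put $S(e)=\{x\in S : e\mid n_x\}$. These sets determine $S$ and the periods.

\begin{proposition}\label{prop:marked}
For every $x\in S(e)$ and $\sigma\in G_K$, there is $x'\in S'(e)$ such that $\theta_*x-x'$ vanishes at $\sigma$. If $\dim G=1$, then $\theta_*$ induces a bijection $S\to S'$ that preserves the periods.
\end{proposition}

\begin{proof}
By \eqref{eq:H1}, the kernel $R_N$ of $H_1(\XX_N)\to H_1(V_N)$ is the sum of the groups $(\Zh/n_y)(1)$ over the points $y$ of $V_N$ above $S$, taken modulo the diagonal if $V$ is proper. The transition maps multiply the diagonal by the degree of the cover, so it disappears in the limit:
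\begin{equation}\label{eq:R}
R\coloneqq\varprojlim_NR_N=\bigoplus_{x\in S}(\Zh/n_x)(1)[[\widetilde V_x]],
\end{equation}
where $\widetilde V_x$ is the fibre of $\widetilde V$ over $x$. By \eqref{eq:HZ}, $\theta$ identifies the $Q$-module $R$ with $R'$.

Write $e=\ell^a$, and let $S(e)_N$ be the preimage of $S(e)$ in $V_N$. The $NT$-coinvariants of $(\ell^{a-1}R/\ell^aR)(-1)$ form the permutation module $\FF_\ell[S(e)_N]$. The invariants of a subgroup in a permutation module have dimension equal to its number of orbits. So every procyclic subgroup of $Q\cong Q'$ has as many orbits on $S(e)_N$ as on $S'(e)_N$. By Burnside's formula and induction on the order in a finite quotient, every element has as many fixed points on both sets.

Now $s_x(\sigma)$ has a fixed point in $S(e)_N$ for all $N$. By compactness, $\theta(s_x(\sigma))$ fixes a point of $\widetilde V'_{x'}$ for some $x'\in S'(e)$. It is then $T'$-conjugate to $s_{x'}(\sigma)$, which is the first assertion.

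If $\dim G=1$, Lemma~\ref{lem:locglob} applied to the classes $\theta_*x-x'$ gives $\theta_*S(e)\subset S'(e)$. Equality follows by symmetry.
\end{proof}

\subsection{The \texorpdfstring{$2$}{2}-step theorem for rich curves}
We use the following result for schematic curves.

\begin{theorem}[{Yamaguchi \cite[Theorem~A]{Yam26}}]\label{thm:yam}
Let $V$ and $V'$ be schematic hyperbolic curves over $K$, with $V$ not of type $(1,1)$. For every $G_K$-isomorphism $\Pm{V}{2}\to\Pm{V'}{2}$, there is a $K$-isomorphism $V\to V'$ that induces the same map $H_1(V)\to H_1(V')$.
\end{theorem}

\begin{theorem}\label{thm:rich}
Assume that $\XX$ is rich. After a finite extension of $K$, there is an isomorphism $V\to V'$ that preserves the periods and induces $\theta\colon Q\to Q'$ up to conjugation by $T'$.
\end{theorem}

\begin{proof}
\emph{Assume first that $\dim G\geq2$.} Then $V$ is hyperbolic and not of type $(1,1)$. By Theorem~\ref{thm:yam}, we may identify $V'$ with $V$ so that $\theta_*z=z+c$. We show that $c=0$.

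A translation of $G$ that preserves $V$ induces an automorphism of $V$ acting trivially on $H_1(V)$, so it is the identity. By noetherianity there are, after enlarging $K$, points $x_1,\dots,x_n\in V(K)\setminus S$ such that $\bigcap_i(V-x_i)=\{0\}$ as a set. After localizing $B$, the same holds in every fibre. Lemma~\ref{lem:frob}~(i) then gives $\red c=0$ for all Frobenius elements.

By Lemma~\ref{lem:locglob}, the image of $c$ in $H^1(K,T\Jac(C))$ is zero. So $c$ comes from a class $c_0\in H^1(K,TG_0)$, where $G_0$ is the maximal torus of $G$. Since $G_{0,s}(\FF_q)$ injects into $G_s(\FF_q)$, we have $\red c_0=0$ for all Frobenius elements, and $c_0=0$ by the same lemma.

Thus $\theta$ is inner on $Q$. Apply Proposition~\ref{prop:marked} to a Frobenius element at which the points of $S\cup S'$ have distinct reductions. It gives $S(e)\subset S'(e)$, and equality follows by symmetry.

\medskip
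\emph{Assume now that $\dim G=1$.} Then $V=G$ and $V'=G'$ are both $\Gm$ or both elliptic curves. Their \'etale covers have genus at most $1$. As $\XX$ is rich, the torsion subgroup of $H_1(\XX)$ is therefore non-trivial, and $S\neq\emptyset$. By Proposition~\ref{prop:marked}, we may choose corresponding origins in $S$ and $S'$. Then $\theta_*=u$, and $u$ maps $S$ onto $S'$, preserving the periods.

Enlarge $K$ so that all homomorphisms $G\to G'$ are defined over it. We have $u\in\Hom(G,G')\otimes\Zh$; this is clear for $\Gm$, and is Faltings' theorem \cite[Chapter~VI]{FW84} for elliptic curves. It suffices to prove that $u\in\Hom(G,G')$, since an isogeny that is bijective on Tate modules is an isomorphism.

Suppose that some $x\in S$ is not torsion. Evaluation at $x$ embeds $\Hom(G,G')$ as a subgroup $M_0$ of $G'(K)$. Let $M$ be generated by $M_0$ and the point $x'=ux\in S'$. Since $G'(K)$ is the product of a finite group and a free group, $M\otimes\Zh$ injects into $H^1(K,T')$. So $x'$ dies in $(M/M_0)\otimes\Zh$, and hence in $M/M_0$. Thus $x'=vx$ with $v\in\Hom(G,G')$, and $u=v$ by the same injectivity.

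Suppose finally that $S$, and hence $S'$, consists of torsion points. As $T$ is free, there are a prime $\ell$ and a character $\psi\colon H_1(\XX)\to\mu_\ell$ that is non-trivial on the torsion subgroup. After enlarging $K$, the characters $\psi$ and $\psi\circ\theta^{-1}$ are the restrictions of the Kummer characters of functions $f\in K(G)^\times$ and $f'\in K(G')^\times$. These Kummer characters correspond under $\theta$ up to a character of $G_K$, which we kill by enlarging $K$ again. The divisors of $f$ and $f'$ modulo $\ell$ are non-zero and supported on $S$ and $S'$.

For all but finitely many torsion points $t$, Lemma~\ref{lem:frob}~(ii) applies over $K(t)$ to $x=t$ and $y=ut$. It shows that $f(t)$ and $f'(ut)$ have the same Kummer character, that is, $f(t)/f'(ut)\in K(t)^{\times\ell}$. Proposition~\ref{prop:kummer} concludes the proof.
\end{proof}

\subsection{The \texorpdfstring{$m$}{m}-step Grothendieck conjecture}\label{sub:mstep}

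\subsubsection{}
We now return to the original field $K$ and descend from a rich cover.

\begin{theorem}\label{thm:descent}
Let $\XX$ and $\XX'$ be stacky curves over $K$, let $m\geq1$, and assume that $\tow{m-1}$ has a rich finite subcover. Then $(*)_{m+1}$ holds. If moreover $\tow{m-1}$ is a scheme, then the map of Theorem~\ref{thm:C} is bijective.
\end{theorem}

\begin{proof}
Let $\theta\colon\Pm{\XX}{(m+1)}\to\Pm{\XX'}{(m+1)}$ be a $G_K$-isomorphism. The rich subcovers $\YY$ for which $\Delta_\YY$ is normal in $\Pi_\XX$ are cofinal in $\tow{m-1}$. For such a $\YY$, let $\widetilde V_\YY\to V_\YY$ be the pro-cover with group $T_\YY$ of Section~\ref{subsub:V}. The group $\Pi_\XX$ acts on it semi-linearly through $\Pm{\XX}{m}$. By Section~\ref{sub:transport} and Theorem~\ref{thm:rich}, there is a period-preserving $\Kb$-isomorphism
\[
\phi_\YY\colon\widetilde V_\YY\longrightarrow\widetilde V_{\YY'}
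\]
that is $\theta$-equivariant for some open subgroup of $\Pi_\XX$ containing $\Delta_\YY$.

\emph{This equivariance determines $\phi_\YY$.} Indeed, let $\alpha$ be a $\Kb$-automorphism of $\widetilde V_\YY$ that commutes with such a subgroup. It induces an automorphism of $V_\YY$ that preserves the Kummer class of every point, over any sufficiently large finite extension of $K$. That automorphism is the identity. So $\alpha$ is an element of $T_\YY$ fixed by an open subgroup of $G_K$, and it is trivial by weights.

For $\gamma\in\Pi_\XX$, the isomorphism $\theta(\gamma)^{-1}\phi_\YY\gamma$ has the same equivariance property, so it equals $\phi_\YY$. Thus $\phi_\YY$ is equivariant for all of $\Pi_\XX$. Taking invariants in the function fields gives a $K$-isomorphism $\phi\colon C\to C'$. The period of a point of $C$ is the product of the period of a point above it in $\YY$ and of the ramification index. Hence $\phi$ preserves the periods and defines an isomorphism $\XX\to\XX'$.

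If $\tow{m-1}$ is a scheme, then so is every large $\YY$, and $T_\YY=H_1(\YY)$. The function fields of the $\widetilde V_\YY$ then exhaust that of $\tow m$. By uniqueness the $\phi_\YY$ are compatible, so they define a $\theta$-equivariant lift of $\phi$ to $\tow m$. This proves surjectivity. For injectivity, consider an automorphism of $\XX$ that acts on $\Pm{\XX}{m}$ as conjugation by an element of $\Delta_\XX$. It has a lift to $\tow m$ commuting with $\Pi_\XX$. This lift is the identity on $\widetilde V_\YY$, so the automorphism is the identity.
\end{proof}

\subsubsection{}
It remains to combine this with Section~\ref{sec:group}.

\begin{proof}[Proof of Theorem~\ref{thm:A}~(i)]
By Theorem~\ref{thm:descent}, only the two cases of Proposition~\ref{prop:depth} remain. In both, $C$ has genus $0$ and three marked points with distinct periods. These points are rational, so the signature determines the curve over $K$. We show that $\XX'$ has the same signature as $\XX$.

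In case (a), an isomorphism of $3$-step quotients induces one of $2$-step quotients for $\YY=\tow1$ and $\YY'$. By Proposition~\ref{prop:marked}, the signature of $\YY'$ is $(1,1;\emptyset)$. Hence $\XX'$ is affine and hyperbolic with finite $H_1$, so it has type $(0,1)$. By Proposition~\ref{prop:depth} its signature is $(0,1;\{2,3\})$.

In case (b), the group $\Delta^2_{\XX'}$ is finite and non-abelian. If $\XX'$ were affine, its maximal abelian cover would be an affine scheme with finite $H_1$. It would be the affine line, and $\Delta_{\XX'}$ would be abelian. So $\XX'$ has type $(0,0)$. Since $\Delta^2$ is not cyclic, every stacky point of $\XX$ or $\XX'$ has at least two preimages in the $2$-step cover. By (B), the $3$-step covers are schemes. The periods are thus the ramification indices of a large finite Galois subcover of the $3$-step cover, and they agree by Lemma~\ref{lem:branch}.
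\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We check the hypotheses of Theorem~\ref{thm:descent}. For affine $\XX$ they follow from (B), Lemma~\ref{lem:rich} and Proposition~\ref{prop:depth}. For proper $\XX$ we use \cite[Theorem~1.3]{CPY26}: if $\Delta_\XX$ is non-perfect, it has a torsion-free open normal subgroup whose quotient has derived length at most $3$. The corresponding cover is a proper hyperbolic scheme, hence rich.
\end{proof}

\subsection{Optimality}\label{sub:optimal}
The three constructions below prove Theorem~\ref{thm:A}~(ii). Theorem~\ref{thm:B} follows from Lemma~\ref{lem:rich}, Theorem~\ref{thm:descent} with $m=1$, and Proposition~\ref{prop:two}.

\subsubsection{}
\emph{One step does not suffice for any type.} Fix a schematic curve $U$ of type $(g,r)$ over a number field, and give period $2$ to five of its points. The resulting curve $\XX$ is hyperbolic and non-perfect. By \eqref{eq:H1}, the group $H_1(\XX)$ is the product of $H_1(U)$ and a finite group that depends only on the signature. By Lemma~\ref{lem:finite} with $\XX_0=U$, any two such curves have isomorphic $1$-step quotients over some number field. Moving the fifth point gives infinitely many isomorphism classes over $\overline\QQ$.

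\subsubsection{}
The next result extends the counterexample of Chen--Deligne \cite{CD} for the signature $(1,1;\emptyset)$; see also \cite[Remark~4.3]{Yam26}.

\begin{proposition}\label{prop:two}
Consider the signature $(1,1;\emptyset)$, or $(1,0;\{n_1,\dots,n_k\})$ with $k\geq1$ and pairwise coprime periods, or $(0,1;\{2,2,2\})$. There are two geometrically non-isomorphic curves of this signature over a number field $K$ whose $2$-step quotients are $G_K$-isomorphic.
\end{proposition}

\begin{proof}
Let $E$ and $E'$ be the two non-isomorphic elliptic curves over $\overline\QQ$ with complex multiplication by $\ZZ[\sqrt{-5}]$, and let $K$ be a sufficiently large number field. The module $\Hom(E,E')$ is invertible over $\ZZ[\sqrt{-5}]$. A generator of its profinite completion is a $G_K$-isomorphism $u\colon T\to T'$ of Tate modules.

In genus one, place the marked points of $\XX$ at distinct torsion points $x_i$ of $E$, and those of $\XX'$ at the points $ux_i$. By (C) we have $H_1(\XX)=T$. Since $\varprojlim H_1(V_N)=\varprojlim NT=0$, the group $\Pm{\XX}{2}$ is an extension of $Q=T\rtimes G_K$ by the module $R$ of \eqref{eq:R}. The map $u$ identifies $Q$ with $Q'$ and the fibres over $x_i$ with those over $ux_i$. Hence it identifies $R$ with $R'$.

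Poincar\'e duality for $T\cong\Zh^2$ gives $H^j(T,R)\cong H_{2-j}(T,R)$. This is zero for $j=0,1$. For $j=2$ it is the procyclic group $R_T\cong\bigoplus_i\Zh/n_{x_i}$, and the class of $\Delta^2_\XX$ is the image of the commutator of lifts of a basis of $T$. By the relation $[\alpha,\beta]\prod\delta_i=1$, this class is a generator. The same is true for $\XX'$.

After multiplying the identification $R\cong R'$ by a unit of $\Zh$, the two extensions therefore agree over $T$. Their Baer difference splits by Lemma~\ref{lem:split}, so $\Pm{\XX}{2}\cong_{G_K}\Pm{\XX'}{2}$.

For the last signature, take $\XX=[(E\setminus\{0\})/\pm1]$, and similarly $\XX'$. They are not isomorphic, since $E$ is the double cover branched at the four marked points. The group $\Pi_\XX/\Delta^{(2)}_{E\setminus\{0\}}$ is an extension of $T\rtimes(G_K\times\{\pm1\})$ by the module $R$ of $E\setminus\{0\}$. The same argument shows that it is $G_K$-isomorphic to its analogue for $\XX'$. Passing to $2$-step quotients gives the result.
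\end{proof}

\subsubsection{}
In type $(0,0)$, three steps may fail to tell which of two points carries a given prime factor of the periods.

\begin{proposition}\label{prop:three}
Let $\XX$ and $\XX'$ have coarse space $\mathbf P^1$, with periods $(14,2,3,5)$ and $(2,14,3,5)$ respectively at the points $(0,\infty,1,2)$. They are hyperbolic, non-perfect and geometrically non-isomorphic, and $\Pm{\XX}{3}\cong_{G_K}\Pm{\XX'}{3}$ over some number field $K$.
\end{proposition}

\begin{proof}
An isomorphism would exchange $0$ and $\infty$ and fix $1$ and $2$, which is impossible. Let $\XX_0$ have periods $(2,2,3,5)$ at the same points. By \eqref{eq:H1}, all three curves have $H_1\cong\ZZ/2$. Their double covers have genus $0$ and periods $3,3,5,5$, with an extra period $7$ for $\XX$ and $\XX'$. These double covers all have $H_1\cong\ZZ/15$. So the natural maps identify $\Delta_\XX^2$ and $\Delta^2_{\XX'}$ with $\Gamma=\Delta^2_{\XX_0}$, a group of order $30$.

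The $\Gamma$-cover $Z$ of $\XX_0$ is a scheme. That of $\XX$ is $Z$ with period $7$ at the $15$ points over $0$. Let $\Gamma_0$ and $\Gamma_\infty$ be inertia groups over $0$ and $\infty$. By \eqref{eq:H1}, there is an exact sequence
\[
1\longrightarrow\FF_7[\Gamma/\Gamma_0]/\mathrm{diag}\longrightarrow\Delta^3_\XX\longrightarrow\Delta^3_{\XX_0}\longrightarrow1 .
\]
Over the subgroup $H_1(Z)$ it is an abelian extension of a free $\Zh$-module, so it splits there. This subgroup has index $30$, which is prime to $7$, so the sequence splits.

The same holds for $\XX'$ with $\Gamma_\infty$ in place of $\Gamma_0$. Both are Sylow $2$-subgroups of $\Gamma$, so they are conjugate and the two kernels are isomorphic modules. Hence $\Delta_\XX^3\cong\Delta^3_{\XX'}$ over $\Delta^3_{\XX_0}$, and Lemma~\ref{lem:finite} applies.
\end{proof}

\subsubsection{}
The strong form must also lose a step.

\begin{proposition}\label{prop:exotic}
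Let $m\geq1$, let $\XX$ be non-perfect, and assume that $\tow m$ has a finite subcover of genus at least $2$. Then $\Pm{\XX}{(m+1)}$ has a $G_K$-automorphism that is the identity on $\Pm{\XX}{m}$ and is not $\Delta_\XX$-conjugate to one induced by an automorphism of $\XX$.
\end{proposition}

\begin{proof}
Let $N$ be a non-trivial Sylow pro-$p$ subgroup of the last non-trivial derived subgroup of $\Delta^m_\XX$. It is normal in $\Pm{\XX}{m}$. Let $\ell\neq p$, and let $M$ be the pro-$\ell$ part of $\Delta_\XX^{(m)}/\Delta_\XX^{(m+1)}$. Then $M=M^N\oplus M_1$ with $M_1=[N,M]$, and $H^j(N,M_1)=0$ for all $j$. By Lemma~\ref{lem:split}, applied to the push-out along the projection onto $M_1$, the normal subgroup $M_1$ has a complement in $\Pm{\XX}{(m+1)}$. Multiplication on $M_1$ by a unit $\lambda\in\ZZ_\ell^\times$ of infinite order thus extends to an automorphism $\theta_\lambda$ that is the identity on $\Pm{\XX}{m}$.

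Choose a finite Galois subcover $\cZ$ of $\tow m$ of genus at least $2$ on which $N$ acts non-trivially. Then $N$ acts non-trivially on $W=H_1(\cZ)\otimes_{\Zh}\QQ_\ell$. It acts trivially on the quotient of $W$ by the span of $M$, because commutators with $N$ in $\Delta_\XX^m$ lie in a pro-$p$ group. So $M_1$ has non-zero image in $W$, and $\theta_\lambda$ has infinite order on $W$. If $\theta_\lambda$ were geometric, then, $\operatorname{Aut}(\XX)$ being finite, some power of it would be conjugation by an element of $\Delta_\cZ$. That power would act trivially on $W$.
\end{proof}

\subsection{Deligne--Mumford curves}
A Deligne--Mumford curve $\XX$ is an \'etale gerbe over a stacky curve $\XX_\rig$. In the hyperbolic case, its generic inertia group $\II$ fits into an exact sequence $1\to\II\to\Pi_\XX\to\Pi_{\XX_\rig}\to1$, see \cite[Section~3.1]{CPY26}. It is pointed out in that paper that the $m$-step conjecture fails in this generality, because solvable quotients can lose part of $\II$. When $\II$ survives, one more step suffices.

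\begin{corollary}\label{cor:DM}
Let $\XX$ and $\XX'$ be Deligne--Mumford curves over $K$ whose rigidifications satisfy the hypotheses of Theorem~\ref{thm:C} for an integer $m$. Assume that their generic inertia groups inject into $\Delta_\XX^m$ and $\Delta_{\XX'}^m$. Then $\XX\cong_K\XX'$ if and only if $\Pm{\XX}{(m+1)}\cong_{G_K}\Pm{\XX'}{(m+1)}$.
\end{corollary}

\begin{proof}
Put $\Delta=\Delta_{\XX_\rig}$. We first show that a finite normal subgroup $P$ of $\Delta^{m+1}$ is trivial. The large finite Galois subcovers $Z$ of the $m$-step cover of $\XX_\rig$ are schemes of genus at least $2$. So $M=\Delta^{(m)}/\Delta^{(m+1)}=\varprojlim H_1(Z)$ is torsion-free, and $[P,M]\subset P\cap M=1$. The centralizer of $P$ is open and contains $M$. Hence, for all large $Z$, the group $P$ acts trivially on $H_1(Z)$, and therefore on $Z$. Thus $P\subset M$ and $P=1$.

It follows that $\II$ is the maximal finite normal subgroup of $\Delta_\XX^{m+1}$. A $G_K$-isomorphism $\theta$ of $(m+1)$-step quotients therefore passes to the rigidifications. By Theorem~\ref{thm:C}, on their $m$-step quotients it is induced by an isomorphism $\phi\colon\XX_\rig\to\XX'_\rig$. The hypothesis on $\II$ gives
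\[
\Pi_\XX=\Pm{\XX}{m}\times_{\Pm{\XX_\rig}{m}}\Pi_{\XX_\rig},
\]
so $\theta$ and $\phi$ define an isomorphism $\Theta\colon\Pi_\XX\to\Pi_{\XX'}$ above $\phi$.

Choose an open normal subgroup $N$ of $\Pi_\XX$ that meets $\II$ trivially and whose image defines a schematic cover $W$ of $\XX_\rig$. The cover of $\XX$ defined by $N$ has trivial stabilizers and maps isomorphically to $W$. Hence $\XX\cong[W/H]$, where $H=\Pi_\XX/N$ acts through $\Pi_{\XX_\rig}$. In the same way $\Theta(N)$ gives $\XX'\cong[W'/H']$. The isomorphism $\phi$ lifts to a $\Theta$-equivariant isomorphism $W\to W'$, so $\XX\cong_K\XX'$.
\end{proof}

\end{document}
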